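\documentclass[leqno,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{step}{Step}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sN}{\mathscr{N}}
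\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\delbar}{\bar\partial}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{The wall of failure of $2$--rigidity via tensor squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Doan and Walpuski proved that the index zero real Cauchy--Riemann operators on a closed
  Riemann surface which are not $2$--rigid form a proper wall. This article gives a short
  proof based on linear elliptic theory. The tensor square of a two-valued solution is a
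  section of a fixed vector bundle and satisfies a semilinear Cauchy--Riemann equation.
  As a consequence, the theorems of Arzel\`a--Ascoli and Hurwitz can take the place of
  geometric measure theory. The proof covers every case except that of line bundles over
  surfaces of genus at least two, where the statement is shown to be false.
\end{abstract}

\section{Introduction}

\subsection{Double covers and walls}

Embedded pseudo-holomorphic curves in a symplectic Calabi--Yau $3$--fold can converge to a
doubly covered curve. This is detected by the normal Cauchy--Riemann operator of the limit,
whose pull-back to some branched double cover acquires a kernel; see \cite{Wen23,BS21}.
Since the cover may have any genus, it is not evident that this happens only finitely often
in a generic one-parameter family. Doan and Walpuski \cite{DW} proved such a finiteness
theorem in the following local setting.

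Let $C$ be a closed connected Riemann surface of genus $g$. Let $V$ be a complex vector
bundle over $C$ of rank $r\geq 1$ with
\begin{equation}\label{Eq_CY}
  2\deg V + r\,\chi(C) = 0.
\end{equation}
Fix a Dolbeault operator $\delbar$ on $V$ and an integer $K\geq 1$. As in \cite[\S3.4]{DW},
the space of \textbf{real Cauchy--Riemann operators} is the affine Banach space
\[
  \sP := \bigl\{\, \fd = \delbar+\fa \;:\;
  \fa\in C^K\Gamma\bigl(C,\Hom_\R(V,V\otimes_\C\Lambda^{0,1}T^*C)\bigr) \bigr\}.
\]
An operator $\fd$ is \textbf{$2$--rigid} if $\ker\varpi^*\fd=0$ whenever
$\varpi\colon\tilde C\to C$ is a holomorphic map of degree one or two from a closed connected
Riemann surface. Denote by $\sW\subset\sP$ the set of operators which are not $2$--rigid.

In this article Banach manifolds are Hausdorff and second countable, and manifolds and
Fredholm maps are of class $C^K$. The index may vary from component to component.

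\begin{definition}[{\cite[Definition 2.6]{DW}}]\label{Def_Wall}
  A subset $\sW\subset\sP$ is a \textbf{proper wall} if it is closed and there are Banach
  manifolds $\sE,\sN,\sS$ and Fredholm maps $\pi\colon\sE\to\sP$, $\nu\colon\sN\to\sE$,
  $\sigma\colon\sS\to\sE$, each of index at most $-1$, such that:
  \begin{enumerate}
  \item $\im\pi=\sW$.
  \item $\pi$ restricts to an injective map
    $\sE\setminus\im\nu\to\sP\setminus\im(\pi\circ\nu)$.
  \item $\pi$ restricts to a proper map
    $\sE\setminus(\im\nu\cup\im\sigma)\to
    \sP\setminus(\im(\pi\circ\nu)\cup\im(\pi\circ\sigma))$.
  \end{enumerate}
\end{definition}

\begin{theorem}[{cf.~\cite[Theorem 1.3]{DW}}]\label{Thm_Main}
  If $r\geq2$ or $g\leq1$, then $\sW$ is a proper wall in $\sP$. In particular, a generic
  path in $\sP$ meets $\sW$ only finitely many times.
\end{theorem}

The statement in \cite{DW} has no hypothesis on $r$ and $g$, but the one above cannot be
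dropped.

\begin{prop}\label{Prop_RankOne}
  If $r=1$ and $g\geq2$, then $\sW$ has non-empty interior, and both conclusions of
  Theorem~\ref{Thm_Main} fail.
\end{prop}

This exception is visible in the index formula of \cite[\S3.4.4]{DW}. It does not affect the
invariants constructed there, for which $r=2$.

\subsection{Squares instead of currents}

The proof in \cite{DW} regards a kernel element on a double cover as a pseudo-holomorphic
cycle in the total space of $V$. Closedness and properness are derived from the
Federer--Fleming compactness theorem, the regularity theory of De~Lellis, Spadaro, and Spolaor,
and Allard's theorem. The manifolds $\sE,\sN,\sS$ are built using a Fredholm theory on
punctured surfaces, with residues, cylindrical Sobolev spaces, and half-jets at the branch
points. Two observations make these tools unnecessary.

First, if $s$ is a solution of $\fd s=0$ defined only up to sign, then $q=s\otimes s$ is a
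section of the fixed bundle $V\otimes V$ over $C$. It satisfies an equation which does not
mention the cover and implies $|\delbar q|\lesssim|q|$. Compactness follows from the elliptic
estimate for $\delbar$. The branch points are zeros of $q$, so Hurwitz's theorem controls them.

Second, the zeros of $q$ can be prescribed with multiplicities. This leads to an ordinary
Cauchy--Riemann operator on the closed surface $C$, and to a single moduli space whose
components make up both $\sE$ and $\sS$. The manifold $\sN$ is the set of double points
of $\pi$.

Several ingredients come from earlier work. The square $s\otimes s$ and Carleman's similarity
principle occur together in \cite[\S4.5]{DW}, where they show that the zero set of a single
twisted section is finite. The present article applies them to sequences. The line bundle $L$
of Section~\ref{Sec_Twist} occurs, for reduced divisors, in \cite[Appendix A]{DW}. The
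transversality argument is that of \cite[\S3.4.4, \S3.4.5]{DW}, which goes back to Taubes
\cite{Tau96}, Eftekhary \cite{Eft16}, and Wendl \cite{Wen23}. Moving branch points by
diffeomorphisms is a standard device.

Recently, Zhang \cite{Zha26} bounded the genus of a simple pseudo-holomorphic curve in terms
of its area, starting from a similar differential inequality for the displacement between two
points of the curve. He used this to replace currents by Gromov compactness in a related
finiteness theorem. The argument below needs neither his bound nor Gromov compactness, and it
uses no result of \cite{DW}. The self-adjoint variant of Theorem~\ref{Thm_Main} and the
chambered invariants of \cite{DW} are not treated here.

\section{Square solutions}

This section translates the failure of $2$--rigidity into an equation on $C$ and establishes
compactness for its solutions. Fix $p\in(2,\infty)$, a Hermitian metric on $V$, and a
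conformal metric on $C$.

\subsection{Linear elliptic theory}

The following facts about sections $f$ of a holomorphic vector bundle $E$ over a Riemann
surface are standard; see \cite[Appendices B and C]{MS12}. Equations are understood in the
sense of distributions.
\begin{itemize}
\item[(E1)] If $1<\ell<\infty$ and $f,\delbar f\in L^\ell_{\rm loc}$, then
  $f\in W^{1,\ell}_{\rm loc}$. Over $C$, one has
  $\|f\|_{W^{1,p}}\lesssim\|\delbar f\|_{L^p}+\|f\|_{L^p}$, and the inclusion
  $W^{1,p}\subset C^0$ is compact.
\item[(E2)] If $f$ and $u$ are bounded and $\delbar f=u$ outside a finite set, then
  $\delbar f=u$ everywhere. (Use cut-off functions $\chi_\varepsilon$ with
  $\|\mathrm{d}\chi_\varepsilon\|_{L^1}=O(\varepsilon)$.)
\item[(E3)] Over $C$, if $\fb$ is a bounded measurable real linear term of order zero, then
  $\delbar+\fb\colon W^{1,p}\to L^p$ is Fredholm of real index $2\deg E+\rk_\C E\cdot\chi(C)$.
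  (This is Riemann--Roch, since $\fb$ is a compact perturbation.)
\end{itemize}
The similarity principle is needed with uniform constants, so its proof is included.

\begin{lemma}[{cf.~\cite[\S2.3]{MS12}}]\label{Lem_Similarity}
  Let $c>0$, and let $\Delta\subset\C$ be a disc of radius $\delta\leq 1/(12c)$. If
  $f\in W^{1,p}_{\rm loc}(\Delta,\C^N)$ satisfies $|\partial_{\bar z}f|\leq c|f|$, then
  $f=\Phi h$ with $h$ holomorphic and $\Phi$ a continuous matrix function satisfying
  $|\Phi-\mathbf 1|\leq\frac12$.
\end{lemma}

\begin{proof}
  Set $A:=|f|^{-2}(\partial_{\bar z}f)f^*$ where $f\neq0$, and $A:=0$ elsewhere. Then
  $|A|\leq c$ and $\partial_{\bar z}f=Af$. The Cauchy transform
  $Tu(z):=\frac1\pi\int_\Delta \frac{u(w)}{z-w}$ is a right inverse of $\partial_{\bar z}$
  and has norm at most $4\delta$ on $L^\infty$. Hence $\Phi\mapsto \mathbf 1+T(A\Phi)$ is a
  contraction with constant $\frac13$. Its fixed point satisfies
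  $|\Phi-\mathbf 1|\leq\frac12$ and $\partial_{\bar z}\Phi=A\Phi$. By (E1),
  $\Phi\in W^{1,p}_{\rm loc}$, and the product rule gives
  $\partial_{\bar z}(\Phi^{-1}f)=0$.
\end{proof}

Consequently, a section $f\in W^{1,p}$ over $C$ with $|\delbar f|\lesssim|f|$ either vanishes
identically or has finitely many zeros. In the latter case, in a holomorphic coordinate $z$
centred at any $x\in C$,
\begin{equation}\label{Eq_Order}
  f=z^m f_1 \quad\text{with } f_1 \text{ continuous and } f_1(x)\neq0 .
\end{equation}
Set $\ord_xf:=m$ and $\Div f:=\sum_x \ord_xf\cdot x$.

\subsection{The equation for the square}

For $v\in V$ write $v^2:=v\otimes v\in V\otimes_\C V$, and set $Q:=\{v^2:v\in V\}$. This set
is closed and invariant under complex scalars. Away from the zero sections, $v\mapsto v^2$ is
a smooth double covering $V\to Q$. Since $\fa$ is real linear, the formula
\[
  F_\fa(v^2):=\fa v\otimes v+v\otimes\fa v
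\]
defines a map $F_\fa\colon Q\to V\otimes V\otimes\Lambda^{0,1}T^*C$. It is linear in $\fa$ and
commutes with multiplication by non-negative real numbers. Moreover,
\begin{equation}\label{Eq_Lipschitz}
  |F_\fa(v^2)-F_\fa(w^2)|\leq 3\,|\fa|\,|v^2-w^2| .
\end{equation}
Indeed, set $x:=v-w$ and $y:=v+w$. By polarisation, the left-hand side is at most
$2|\fa||x||y|$, and $v^2-w^2=\frac12(x\otimes y+y\otimes x)$. It remains to observe that
\begin{equation}\label{Eq_Symmetric}
  |x\otimes y+y\otimes x|^2=2|x|^2|y|^2+2|\langle x,y\rangle|^2\geq2|x|^2|y|^2 .
\end{equation}

\begin{definition}
  A \textbf{square solution} for $\fd=\delbar+\fa$ is a continuous section $q$ of $Q$, not
  identically zero, which satisfies
  \begin{equation}\label{Eq_Square}
    \delbar q+F_\fa(q)=0 .
  \end{equation}
  It is \textbf{normalised} if $\|q\|_{L^2}=1$.
\end{definition}

If $s$ is a local $W^{1,p}$ section of $V$, then
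$\delbar(s^2)+F_\fa(s^2)=\fd s\otimes s+s\otimes\fd s$. Therefore, solutions of $\fd s=0$ square
to solutions of \eqref{Eq_Square}. Here is the converse.

\begin{prop}\label{Prop_Basic}
  For every square solution $q$ for $\fd$ the following hold:
  \begin{enumerate}
  \item $q$ is of class $W^{1,p}$ and has finitely many zeros.
  \item The double covering $\Sigma_q:=\{v:v^2=q\}$ of $C\setminus q^{-1}(0)$ has monodromy
    $(-1)^{\ord_xq}$ around $x\in C$. Its local sections $s$ satisfy $\fd s=0$.
  \item A square solution for $\fd$ which agrees with $q$ on a non-empty open set is equal
    to~$q$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By (E1), $q\in W^{1,p}$, and by \eqref{Eq_Lipschitz}, $|\delbar q|\leq3|\fa||q|$. This
  implies (1).

  Write $q=z^mq_1$ as in \eqref{Eq_Order}. Since $q_1$ takes values in $Q\setminus 0$ near $x$,
  it has a continuous square root $u$ there. The roots of $q$ are $\pm z^{m/2}u$, which gives
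  the monodromy. A local section $s$ of $\Sigma_q$ is of class $W^{1,p}$ and satisfies
  $\fd s\otimes s+s\otimes\fd s=0$. By \eqref{Eq_Symmetric}, $\fd s=0$. This proves (2).

  If $q'$ is another square solution, then $|\delbar(q-q')|\leq3|\fa||q-q'|$ by
  \eqref{Eq_Lipschitz}. Hence $q-q'$ is zero or has finitely many zeros. This proves (3).
\end{proof}

The monodromy of $\Sigma_q$ is called the \textbf{monodromy of $q$}. Along a loop which avoids
$q^{-1}(0)$, it is unchanged by $C^0$--small perturbations of $q$ within $Q$.

\begin{prop}\label{Prop_Wall}
  An operator $\fd$ lies in $\sW$ if and only if it has a square solution.
\end{prop}

\begin{proof}
  Let $0\neq\tilde s\in\ker\varpi^*\fd$. If $\deg\varpi=1$, then $\tilde s^2$ is a square
  solution. If $\deg\varpi=2$, then the deck involution acts on $\ker\varpi^*\fd$, so
  $\tilde s$ can be taken invariant or anti-invariant. In either case $\tilde s^2$ descends to
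  a continuous section of $Q$. It satisfies \eqref{Eq_Square} away from the branch points, and
  hence everywhere by (E2).

  Conversely, let $q$ be a square solution. Filling in the punctures of a component of
  $\Sigma_q$ yields a holomorphic map $\varpi\colon\tilde C\to C$ of degree one or two. The
  tautological section $v\mapsto v$ of $\varpi^*V$ is bounded and non-zero, and is annihilated
  by $\varpi^*\fd$ outside a finite set. By (E2) and (E1), it lies in $\ker\varpi^*\fd$.
\end{proof}

\subsection{Compactness: $\sW$ is closed}

\begin{prop}\label{Prop_Compact}
  Suppose that $\fd_n\to\fd$ in $\sP$ and that $q_n$ is a normalised square solution for
  $\fd_n$. After passing to a subsequence, the following hold:
  \begin{enumerate}
  \item $(q_n)$ converges uniformly to a normalised square solution $q$ for $\fd$.
  \item Every zero $x$ of $q$ has a neighbourhood $\Delta$ such that, for $n\gg1$, the number
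    $m_n:=\sum_{y\in\Delta}\ord_yq_n$ satisfies
    \[
      m_n\leq\ord_xq \quad\text{and}\quad m_n\equiv\ord_xq \pmod 2 .
    \]
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $\fd_n=\delbar+\fa_n$ and set $\hat q_n:=q_n/\|q_n\|_{C^0}$. By \eqref{Eq_Lipschitz}
  and (E1), $(\hat q_n)$ is bounded in $W^{1,p}$. A subsequence converges uniformly to a
  section $\hat q$ of $Q$ with $\|\hat q\|_{C^0}=1$. Since
  $F_{\fa_n}(\hat q_n)\to F_\fa(\hat q)$ uniformly, $\hat q$ is a square solution. Rescaling
  gives (1).

  Set $m:=\ord_xq$. In a holomorphic trivialisation near $x$,
  $|\partial_{\bar z}q_n|\leq c|q_n|$ with $c$ independent of $n$. Choose a disc $\Delta$ around
  $x$ to which Lemma~\ref{Lem_Similarity} applies and whose closure contains no other zero of
  $q$. On $\Delta$ there are holomorphic maps $h_n$ with
  \[
    \tfrac12|h_n|\leq|q_n|\leq\tfrac32|h_n| .
  \]
  By Montel's theorem, a subsequence of $(h_n)$ converges locally uniformly to a holomorphic
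  map $h$ with $\frac12|h|\leq|q|\leq\frac32|h|$. Some component $h^j$ therefore vanishes at
  $x$ to order exactly $m$. By Hurwitz's theorem, there is a smaller disc $\Delta'\ni x$ in
  which $h_n^j$ has exactly $m$ zeros for $n\gg1$, counted with multiplicity. By (1), all zeros
  of $q_n$ in $\Delta$ eventually lie in $\Delta'$. Since
  $\ord_yq_n=\ord_yh_n\leq\ord_yh_n^j$, it follows that $m_n\leq m$.

  Finally, $q_n$ and $q$ have the same monodromy along $\partial\Delta$ for $n\gg1$; that is,
  $(-1)^{m_n}=(-1)^m$.
\end{proof}

Propositions~\ref{Prop_Wall} and \ref{Prop_Compact}~(1) have the following consequence.

\begin{cor}\label{Cor_Closed}
  The subset $\sW\subset\sP$ is closed. \qed
\end{cor}

\begin{remark}
  By Proposition~\ref{Prop_Compact}, the number of zeros of a square solution is bounded
  locally uniformly in $\fd$. A double cover with a non-zero anti-invariant kernel element
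  $\tilde s$ branches only over zeros of $\tilde s^2$. Thus, near any given operator, $\sW$ is
  accounted for by covers of bounded genus.
\end{remark}

\section{The space of square solutions}

This section constructs the moduli space from which $\sE$, $\sN$, and $\sS$ are obtained.

Denote by $\sD$ the set of effective divisors $D=\sum_{i=1}^k m_ib_i$ on $C$, where the $b_i$
are distinct, $m_i\geq1$, and $k\geq0$. Make $\sD$ into a manifold, of dimension $2k$ at $D$,
by letting the $b_i$ move while they remain distinct and keep their multiplicities. Divisors
with different lists of multiplicities thus lie in different components. Denote by $D_\odd$
the sum of those $b_i$ for which $m_i$ is odd. The map $D\mapsto D_\odd$ is smooth.

\begin{definition}
  A square solution $q$ is \textbf{of type $D$} if $\Div q-D$ is twice an effective divisor.
  Set
  \[
    \sZ:=\{(\fd,D,q): q \text{ is a normalised square solution for $\fd$ of type } D\},
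  \]
  with the topology induced from $\sP\times\sD\times C^0\Gamma(C,V\otimes V)$. Denote by
  $\Pi\colon\sZ\to\sP$ the projection.
\end{definition}

The space $\sZ$ is metrisable and second countable, because the three factors are.

\begin{prop}\label{Prop_Moduli}
  The space $\sZ$ is a $C^K$ Banach manifold, and the following hold:
  \begin{enumerate}
  \item $\Pi$ is Fredholm. Its index at $(\fd,D,q)$ is $2\,\#\supp D-r\deg D-1$.
  \item The map $\sZ\to\sZ$, $(\fd,D,q)\mapsto(\fd,D_\odd,q)$, is of class $C^K$.
  \item If $\zeta_i=(\fd,D_i,q_i)\in\sZ$ for $i=1,2$ and $q_1\neq q_2$, then
    $\im T_{\zeta_1}\Pi+\im T_{\zeta_2}\Pi=T_\fd\sP$.
  \end{enumerate}
\end{prop}

The proof requires a linear description of the square solutions of a given type.

\subsection{Twisted operators}\label{Sec_Twist}

Let $D=\sum m_ib_i\in\sD$. Let $\fl$ be a Euclidean real line bundle over $C\setminus\supp D$
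with monodromy $(-1)^{m_i}$ around $b_i$. Denote by $e$ a local unit section of $\fl$, which
is unique up to sign. The flat bundle $\fl\otimes\C$ is holomorphic. If $z$ is a holomorphic
coordinate centred at $b_i$, then $z^{m_i/2}e$ is a single-valued frame on the punctured disc.
These frames extend $\fl\otimes\C$ to a holomorphic line bundle $L$ over $C$. The
identification $e\otimes e=1$ gives $L^2\cong\mathscr O(-D)$, so $\deg L=-\frac12\deg D$.

Away from $\supp D$ one has $V\otimes_\C L=V\otimes_\R\fl$, and $\fd$ acts on sections of this
bundle by $s\otimes e\mapsto\fd s\otimes e$. In the frame $z^{m_i/2}e$ this reads
\[
  u\mapsto\delbar u+z^{-m_i/2}\,\fa\,(z^{m_i/2}u) .
\]
The term of order zero is discontinuous at $b_i$ in general, but it is bounded by $|\fa||u|$.
By (E3) and \eqref{Eq_CY}, the resulting operator
\[
  \fd^{D,\fl}\colon
  \bE^{D,\fl}:=W^{1,p}\Gamma(C,V\otimes L)\to\bF^{D,\fl}:=L^p\Omega^{0,1}(C,V\otimes L)
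\]
is Fredholm with
\begin{equation}\label{Eq_Index}
  \operatorname{index}\fd^{D,\fl}=-r\deg D .
\end{equation}
Every $s\in\bE^{D,\fl}$ has a square $s^2$. This is a $W^{1,p}$ section of $Q$ which equals
$z^{m_i}u^2$ near $b_i$.

Let $q$ be a square solution of type $D$. By Proposition~\ref{Prop_Basic}~(2), its monodromy
descends to a homomorphism $\pi_1(C\setminus\supp D)\to\{\pm1\}$. This is the monodromy of a
line bundle $\fl$ as above, unique up to isomorphism. In this situation $q$ is said to be
\textbf{of type $(D,\fl)$}.

\begin{lemma}\label{Lem_Dictionary}
  The map $s\mapsto s^2$ is a bijection from $(\ker\fd^{D,\fl}\setminus\{0\})/\{\pm1\}$ to the
  set of square solutions for $\fd$ of type $(D,\fl)$.
\end{lemma}

\begin{proof}
  If $0\neq s\in\ker\fd^{D,\fl}$, then $s^2$ is a square solution with $\Div s^2\geq D$ and
  with the monodromy of $\fl$. By Proposition~\ref{Prop_Basic}~(2), the multiplicities of
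  $\Div s^2-D$ are even.

  Conversely, let $q$ be of type $(D,\fl)$. Since the monodromies agree, $q=s^2$ for a section
  $s$ of $V\otimes_\R\fl$ over the connected set $C\setminus q^{-1}(0)$. This section is unique
  up to sign and satisfies $\fd^{D,\fl}s=0$ there. Since $\Div q\geq D$, it is bounded as a
  section of $V\otimes L$. By (E2) and (E1), $s\in\ker\fd^{D,\fl}$.
\end{proof}

\begin{lemma}\label{Lem_Surjective}
  Let $n\in\{1,2\}$ and $0\neq s_i\in\ker\fd^{D_i,\fl_i}$ for $1\leq i\leq n$. If $n=2$,
  suppose that $s_2^2$ is not a positive multiple of $s_1^2$. Then the map
  \[
    (\rho_i)_{i=1}^n\colon T_\fd\sP\to\bigoplus_{i=1}^n\coker\fd^{D_i,\fl_i},
    \qquad \rho_i(\dot\fa):=[\dot\fa s_i],
  \]
  is surjective.
\end{lemma}

\begin{proof}
  Away from the supports of the $D_i$, regard the $s_i$ locally as sections of $V$. Let $O$ be
  the open set on which they are pointwise linearly independent over $\R$. This set is dense.
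  For $n=1$ this holds because $s_1$ has finitely many zeros. If it failed for $n=2$, then
  $s_2=fs_1$ on some disc, with $s_1,s_2$ nowhere zero and $f$ real-valued. Since
  $0=\fd(fs_1)=s_1\otimes\delbar f$, the function $f$ is constant. By
  Proposition~\ref{Prop_Basic}~(3), $s_2^2=f^2s_1^2$ on $C$, contrary to the hypothesis.

  A linear functional on $\bigoplus_i\coker\fd^{D_i,\fl_i}$ is given by $L^{p/(p-1)}$ sections
  $\eta_i$ of the dual bundles which annihilate $\im\fd^{D_i,\fl_i}$. They satisfy the adjoint
  equations, which have the form $\delbar\eta_i+\fb_i\eta_i=0$ with $\fb_i$ bounded. Two
  applications of (E1) and the Sobolev embedding theorem show that the $\eta_i$ are continuous.
  Suppose that the functional vanishes on the image of $(\rho_i)$; that is,
  \[
    \sum_{i=1}^n\operatorname{Re}\int_C\langle\eta_i,\dot\fa s_i\rangle=0
    \quad\text{for every }\dot\fa .
  \]
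  At any $x\in O$, the values $\dot\fa s_i(x)$ can be prescribed freely and independently.
  Multiplying $\dot\fa$ by bump functions concentrating at $x$ shows that every $\eta_i(x)$
  vanishes. Since $O$ is dense, the functional is zero.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_Moduli}}

Let $\zeta_0=(\fd_0,D,q_0)\in\sZ$ with $D=\sum_{i=1}^km_ib_i$. By Lemma~\ref{Lem_Dictionary},
$q_0=s_0^2$ with $s_0\in\ker\fd_0^{D,\fl}$ for some $\fl$. Abbreviate $\bE:=\bE^{D,\fl}$ and
$\bF:=\bF^{D,\fl}$, and denote by $\bP\bE$ the real projective space of $\bE$.

\begin{step}
  \textit{Construction of a local model $\sU$.}
\end{step}

Choose disjoint coordinate discs centred at the $b_i$, holomorphic trivialisations of $V$ over
them, and cut-off functions $\chi_i$ which are compactly supported in these discs and equal to
one near $b_i$. For $t$ in a small open ball $B\subset\C^k$ around zero, define a
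diffeomorphism $\phi_t$ of $C$ by $\phi_t(z):=z+\chi_i(z)t_i$ on the $i$--th disc and as the
identity elsewhere. Set $D_t:=(\phi_t)_*D$ and $\fl_t:=(\phi_t)_*\fl$. The map $t\mapsto D_t$
is a chart of $\sD$.

The trivialisations of $V$ and the frames $\mathrm{d}\bar z$ give a meaning to the composition
of sections with $\phi_t$. Since $\phi_t$ is a translation near $b_i$, it respects the frames
defining $L$. Composition with $\phi_t$ therefore identifies $\bE^{D_t,\fl_t}$ with $\bE$ and
$\bF^{D_t,\fl_t}$ with $\bF$. It turns $\fd^{D_t,\fl_t}$ into a Fredholm operator
\[
  \fd_{(t)}=\delbar_{(t)}+\fa\circ\phi_t\colon\bE\to\bF .
\]
Here $\delbar_{(t)}$ is a first order operator which equals $\delbar$ near $\supp D$ and whose
coefficients are smooth in $(t,z)$. The map $(\fa,t)\mapsto\fa\circ\phi_t$ is of class $C^K$
from $C^K\times B$ to $C^0$. Hence $G(\fd,t,s):=\fd_{(t)}s$ is of class $C^K$. Set
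\[
  \sY:=\{(\fd,t,[s])\in\sP\times B\times\bP\bE: G(\fd,t,s)=0\}.
\]

A closed complement $\bE'$ of $\R s_0$ in $\bE$ determines an affine chart $s_0+\bE'$ of
$\bP\bE$. In this chart, the derivative of $G$ at $(\fd_0,0,s_0)$ sends $(\dot\fa,0,\dot s)$
to $\dot\fa s_0+\fd_0^{D,\fl}\dot s$. By Lemma~\ref{Lem_Surjective} with $n=1$, the derivative
is surjective. By \eqref{Eq_Index}, its restriction to $\C^k\oplus\bE'$ is Fredholm of index
$2k-r\deg D-1$. By the implicit function theorem, an open neighbourhood $\sU$ of
$(\fd_0,0,[s_0])$ in $\sY$ is a $C^K$ Banach manifold, and the projection $\sU\to\sP$ is
Fredholm of the same index; cf.~\cite[Appendix A.3]{MS12}.

\begin{step}
  \textit{The following map is a homeomorphism onto an open subset:}
  \[
    \Psi\colon\sY\to\sZ,\qquad
    \Psi(\fd,t,[s]):=\Bigl(\fd,\;D_t,\;
    \frac{s^2\circ\phi_t^{-1}}{\|s^2\circ\phi_t^{-1}\|_{L^2}}\Bigr).
  \]
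\end{step}

The map $\Psi$ is continuous. By Lemma~\ref{Lem_Dictionary}, it is injective, and its image
consists of those $(\fd,D_t,q)\in\sZ$ for which $q\circ\phi_t$ has the monodromy of $\fl$. This
condition is open: it can be tested on finitely many loops which generate
$\pi_1(C\setminus\supp D)$ and avoid the zeros of $q\circ\phi_t$.

Suppose that $\Psi(\fd_n,t_n,[s_n])\to\Psi(\fd,t,[s])$ and $\|s_n\|_{\bE}=1$. Then
$\fd_n\to\fd$ and $t_n\to t$; therefore, $\fd_{(t)}s_n\to0$. Since $\fd_{(t)}$ is Fredholm,
every subsequence of $(s_n)$ has a further subsequence converging to a non-zero
$s'\in\ker\fd_{(t)}$. Since $\Psi$ is continuous and injective, $[s']=[s]$. Hence
$[s_n]\to[s]$, and $\Psi^{-1}$ is continuous.

\begin{step}
  \textit{The local models are $C^K$ compatible, and \textup{(1)} and \textup{(2)} hold.}
\end{step}

For a smooth section $\psi$ of $V\otimes V$ define $f_\psi\colon\sZ\to\R$ by
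\[
  f_\psi(\fd,D',q):=\operatorname{Re}\int_C\langle q,\psi\rangle .
\]
The function $f_\psi\circ\Psi$ is of class $C^K$ on $\sU$. Indeed, changing variables by
$\phi_t$, in this integral and in the $L^2$ norm, moves the dependence on $t$ to $\psi$ and the
metrics, which are smooth.

At $(\fd,t,[s])\in\sU$, the kernel of the derivative of the projection to $\sP\times B$ is the
finite-dimensional space $\ker\fd_{(t)}/\R s$. A non-zero element of this space induces a
non-zero variation of $q$: by \eqref{Eq_Symmetric}, if
$\dot s\otimes s+s\otimes\dot s=2\lambda s^2$ with $\lambda\in\R$, then $\dot s=\lambda s$.
Hence there are $\psi_1,\dots,\psi_N$ such that the Fredholm map
\[
  (\fd,\,t,\,f_{\psi_1}\circ\Psi,\dots,f_{\psi_N}\circ\Psi)\colon\sU\to\sP\times B\times\R^N
\]
has injective derivative at the given point. It thus embeds a neighbourhood of this point as a
$C^K$ submanifold.

Consequently, a continuous map from a $C^K$ manifold to $\Psi(\sU)\cong\sU$ is of class $C^K$
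provided its compositions with the projections to $\sP$ and $\sD$, and with every $f_\psi$,
are. This criterion does not refer to the choices made in Step~1. It applies to the transition
maps between local models, which are continuous by Step~2, and to the map in (2). The index
in (1) was computed in Step~1.

\begin{step}
  \textit{Proof of \textup{(3)}.}
\end{step}

Write $q_i=s_i^2$ with $s_i\in\ker\fd^{D_i,\fl_i}$. By the formula for the derivative of $G$ in
Step~1, $\im T_{\zeta_i}\Pi\supset\ker\rho_i$. Being distinct and normalised, $q_1$ and $q_2$
are not positive multiples of each other. By Lemma~\ref{Lem_Surjective}, $(\rho_1,\rho_2)$ is
surjective. Therefore, $\ker\rho_1+\ker\rho_2=T_\fd\sP$. \qed

\section{$\sW$ is a proper wall}

Suppose, except in Section~\ref{Sec_RankOne}, that $r\geq2$ or $g\leq1$.

\subsection{Multiple zeros: construction of $\pi$ and $\sigma$}

Decompose $\sZ$ into the open and closed subsets
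\[
  \sE:=\{(\fd,D,q)\in\sZ:D=D_\odd\}
  \quad\text{and}\quad
  \sS:=\sZ\setminus\sE .
\]
Set $\pi:=\Pi|_\sE$, and define $\sigma\colon\sS\to\sE$ by
$\sigma(\fd,D,q):=(\fd,D_\odd,q)$. Every normalised square solution $q$ for $\fd$ determines
exactly one point of $\sE$, namely $(\fd,(\Div q)_\odd,q)$. By Proposition~\ref{Prop_Wall},
\[
  \im\pi=\sW .
\]
This point lies in $\im\sigma$ if $q$ has a multiple zero, since then $(\fd,\Div q,q)\in\sS$.

\begin{prop}\label{Prop_PiSigma}
  The maps $\pi$ and $\sigma$ are Fredholm of index at most $-1$.
\end{prop}

\begin{proof}
  Suppose that $r\geq2$. By Proposition~\ref{Prop_Moduli}~(1), $\pi$ has index
  $(2-r)\deg D-1\leq-1$. By Proposition~\ref{Prop_Moduli}~(2), $\sigma$ is of class $C^K$.
  Since $\pi$ and $\pi\circ\sigma=\Pi|_\sS$ are Fredholm, so is $\sigma$. Its index at a point
  with $D=\sum m_ib_i$ is the difference
  \[
    \sum_{m_i\text{ even}}(2-rm_i)+\sum_{m_i\text{ odd}}r(1-m_i).
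  \]
  No summand is positive, and those with $m_i\geq2$ are at most $-2$. On $\sS$ there is at
  least one of the latter.

  Suppose that $r=1$ and $g\leq1$. By \eqref{Eq_Order} and \eqref{Eq_CY}, every square solution
  satisfies $\deg\Div q=2\deg V=2g-2\leq0$. Hence $D=0$ throughout $\sZ$, the map $\pi$ has
  index $-1$, and $\sS$ is empty.
\end{proof}

\subsection{Double points: construction of $\nu$}

Set
\[
  \sN:=\{(\zeta_1,\zeta_2)\in\sE\times\sE:\pi(\zeta_1)=\pi(\zeta_2),\ \zeta_1\neq\zeta_2\}
  \quad\text{and}\quad
  \nu(\zeta_1,\zeta_2):=\zeta_1 .
\]

\begin{prop}\label{Prop_Nu}
  The space $\sN$ is a Banach manifold, and $\nu$ is Fredholm of index at most $-1$.
\end{prop}

\begin{proof}
  Distinct points of $\sE$ over the same operator have distinct square solutions. By
  Proposition~\ref{Prop_Moduli}~(3), $\sN$ is therefore a transverse fibre product of Fredholm
  maps, and hence a Banach manifold. The kernel and cokernel of $T_{(\zeta_1,\zeta_2)}\nu$ are
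  isomorphic to those of $T_{\zeta_2}\pi$. The assertion follows from
  Proposition~\ref{Prop_PiSigma}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Main}}

By Corollary~\ref{Cor_Closed}, $\sW$ is closed, and $\im\pi=\sW$ was observed above. By
Propositions~\ref{Prop_PiSigma} and \ref{Prop_Nu}, the maps $\pi,\nu,\sigma$ are Fredholm of
index at most $-1$. A point of $\sE$ lies outside $\im\nu$ precisely if it is the only point in
its fibre of $\pi$. This proves Definition~\ref{Def_Wall}~(2). It also shows that
\[
  \sE\setminus(\im\nu\cup\im\sigma)=\pi^{-1}(\sP^*)
  \quad\text{with}\quad
  \sP^*:=\sP\setminus(\im(\pi\circ\nu)\cup\im(\pi\circ\sigma)).
\]

To prove Definition~\ref{Def_Wall}~(3), let $(\fd_n,D_n,q_n)\in\pi^{-1}(\sP^*)$ with
$\fd_n\to\fd\in\sP^*$. Pass to a subsequence as in Proposition~\ref{Prop_Compact}, with limit
$q$. Since $\fd\notin\im(\pi\circ\sigma)$, every zero of $q$ is simple. By uniform
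convergence, the zeros of $q_n$ accumulate only at zeros of $q$. Near each of these,
$m_n\leq1$ and $m_n$ is odd, so $q_n$ has exactly one zero there and it is simple. Therefore,
$D_n=\Div q_n$ for $n\gg1$, and $D_n\to\Div q$ in $\sD$. That is,
\[
  (\fd_n,D_n,q_n)\to(\fd,\Div q,q)\quad\text{in }\pi^{-1}(\sP^*).
\]
Hence $\sW$ is a proper wall.

The last assertion follows in the usual way. By the Sard--Smale theorem \cite{Sma65}, the
regular values of a $C^1$ Fredholm map of index at most zero form a comeagre set. Applied over
the space of $C^1$ paths $\mathbf p\colon[0,1]\to\sP$ with given end points outside $\sW$, this
shows that a generic $\mathbf p$ is transverse to $\pi$, $\pi\circ\nu$, and $\pi\circ\sigma$.
The last two maps have index at most $-2$, so $\mathbf p$ stays in $\sP^*$. The fibre product
$\mathbf p^*\sE$ is then discrete by transversality and compact by properness. Hence it is
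finite, and so is $\mathbf p^{-1}(\sW)$. \qed

\subsection{Line bundles: proof of Proposition~\ref{Prop_RankOne}}\label{Sec_RankOne}

Suppose that $r=1$ and $g\geq2$. Then $Q=V\otimes V$ and $\deg V=g-1$. Neither $\sP$ nor $\sW$
depends on the reference operator $\delbar$. Choose it so that $V\otimes V$ is not the
canonical bundle; this excludes only finitely many points of $\operatorname{Pic}^{g-1}(C)$. By
Serre duality and Riemann--Roch, $\mathrm H^1(C,V\otimes V)=0$ and
$\dim_\C\mathrm H^0(C,V\otimes V)=g-1>0$.

Choose a non-zero holomorphic section $q_0$ of $V\otimes V$ and a bounded right inverse
$R\colon L^p\to W^{1,p}$ of $\delbar$. By \eqref{Eq_Lipschitz}, if $\|\fa\|_{C^0}$ is small,
then
\[
  q\mapsto q_0-RF_\fa(q)
\]
is a contraction of $C^0\Gamma(C,V\otimes V)$. Its fixed point satisfies \eqref{Eq_Square}, and
it is non-zero because $F_\fa(0)=0$. By Proposition~\ref{Prop_Wall}, $\sW$ contains a
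neighbourhood of $\delbar$. Every path through this neighbourhood meets $\sW$ infinitely often.
Moreover, $\sW$ is not a proper wall, since the image of a Fredholm map of negative index is
meagre by the Sard--Smale theorem. \qed

\end{document}
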